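\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,tikz,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\cen}{cen}
\DeclareMathOperator{\rk}{rk}
\newcommand{\al}{\alpha}
\newcommand{\De}{\Delta}
\newcommand{\up}{\mathsf{U}}
\newcommand{\dn}{\mathsf{D}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Lb}{\overline{L}}

\begin{document}
\pagestyle{plain}

\title{On a chain decomposition conjecture of\\ McConville, Sagan, and Smyth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(\al)$ be the fence whose segment lengths are the parts of a composition $\al$, and let $L(\al)$ be its lattice of lower order ideals. McConville, Sagan, and Smyth showed that $L(\al)$ is rank unimodal when one part of $\al$ exceeds the sum of the rest, and Kantarc\i\ O\u{g}uz and Ravichandran later removed this hypothesis. We prove the stronger conjecture of McConville, Sagan, and Smyth that every $L(\al)$ has a symmetric, top centered, or bottom centered chain decomposition. In particular, all of these lattices are strongly Sperner. We also show that the lattice of a circular fence has a symmetric chain decomposition unless its composition is $(1,k,1,k)$ or $(k,1,k,1)$, and that it is strongly Sperner without exception. Finally, we locate the first failure of rank symmetry in $L(\al)$ and prove that the unimodality inequalities are strict in an explicit range. All of the proofs rest on one decomposition, obtained by turning a segment of the fence upside down.
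\end{abstract}

\section{Definitions and background}

This paper is about partitioning certain distributive lattices into chains, and we first describe the underlying posets. Let $\al=(\al_1,\ldots,\al_s)$ be a composition of $n-1$. The {\em fence} $F(\al)$ is the poset on $x_1,\ldots,x_n$ with covers
$$
x_1\lhd\cdots\lhd x_{\al_1+1}\rhd\cdots\rhd x_{\al_1+\al_2+1}\lhd\cdots .
$$
Its $s$ maximal chains, which have lengths $\al_1,\ldots,\al_s$, are its {\em segments}. The left side of Figure~\ref{fig} shows $F(2,3,1)$. The lower order ideals of $F(\al)$ form a distributive lattice $L(\al)$, ranked by cardinality. We write $r_k(\al)$ for the number of ideals with $k$ elements, and $r(q;\al)=\sum_k r_k(\al)q^k$.

It will be convenient to encode fences by words in two letters. Given a possibly empty word $w=w_1\ldots w_{n-1}$ in $\up$ and $\dn$, let $F(w)$ be the poset in which $x_i\lhd x_{i+1}$ if $w_i=\up$ and $x_i\rhd x_{i+1}$ if $w_i=\dn$. So $F(\al)$ corresponds to
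$$
w(\al)=\up^{\al_1}\dn^{\al_2}\up^{\al_3}\cdots,
$$
and segments correspond to {\em runs}, which are the maximal constant factors. The notations $L(w)$, $r_k(w)$, and $r(q;w)$ have the obvious meanings. Let $w^r$ be the reversal of $w$, and let $w^*$ be the result of interchanging the two letters. Complementing ideals and reflecting the Hasse diagram left to right give, respectively,
\begin{equation}
\label{dual}
L(w^*)\cong L(w)^* \qquad\text{and}\qquad L((w^r)^*)\cong L(w),
\end{equation}
where the star on a poset denotes its dual.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=.8]
\draw (0,1)--(2,3)--(5,0)--(6,1);
\foreach \x/\y/\t in {0/1/1,1/2/2,2/3/3,3/2/4,4/1/5,5/0/6,6/1/7}
 {\fill (\x,\y) circle(.1); \draw (\x,\y-.55) node{$x_{\t}$};}
\draw (9,-.5)--(9,3.7);
\foreach \y/\t in {-.5/1,.2/2,.9/6,1.6/5,2.3/4,3/3,3.7/7}
 {\fill (9,\y) circle(.1); \draw (9.6,\y) node{$x_{\t}$};}
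\draw (12,1)--(13,2)--(14,1);
\foreach \x/\y/\t in {12/1/1,13/2/2,14/1/7}
 {\fill (\x,\y) circle(.1); \draw (\x,\y-.55) node{$x_{\t}$};}
\end{tikzpicture}
\caption{The fence $F(2,3,1)$ and the two fences obtained by straightening its middle segment\label{fig}}
\end{center}
\end{figure}

The polynomials $r(q;\al)$ are the numerators and denominators of the $q$-rationals of Morier-Genoud and Ovsienko~\cite{MGO}, who conjectured that their coefficients are unimodal. Claussen~\cite{Cla} confirmed this for $s\le4$. McConville, Sagan, and Smyth~\cite[Theorem 1.3]{MSS} confirmed it when one part of $\al$ is larger than the sum of the others, and they proposed two successively stronger conjectures.

Both of these involve a division of fences into three classes. If $w$ is not a palindrome, then there is a unique factorization
\begin{equation}
\label{QMQ}
w=QMQ^r
\end{equation}
in which the first and last letters of $M$ differ. We call the length of $Q$ the {\em depth} of $w$. Say that $w$ is a {\em bottom word} if $M$ begins with $\up$, and a {\em top word} if $M$ begins with $\dn$. This is the trichotomy which is described recursively in~\cite[Conjecture 1.4]{MSS}. Indeed, $w(\al)$ is a palindrome if $s=1$ and a bottom word if $s$ is even. For odd $s\ge3$ it is a bottom word if $\al_1>\al_s$ and a top word if $\al_1<\al_s$. If instead $\al_1=\al_s$, it lies in the same class as $w(\al_2,\ldots,\al_{s-1})^*$.

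A sequence $r_0,\ldots,r_n$ is {\em bottom interlacing} if
$$
r_n\le r_0\le r_{n-1}\le r_1\le\cdots\le r_{\lfloor n/2\rfloor},
$$
and {\em top interlacing} if its reversal is bottom interlacing. Either condition implies unimodality. The first of the two conjectures, and with it that of Morier-Genoud and Ovsienko, was settled by Kantarc\i\ O\u{g}uz and Ravichandran.

\begin{thm}[\cite{OR}]
\label{inter}
The rank sequence of $L(\al)$ is symmetric if $w(\al)$ is a palindrome, bottom interlacing if it is a bottom word, and top interlacing if it is a top word.
\end{thm}

The second conjecture concerns the order relation of $L(\al)$ and not only the sizes of its ranks. Let $P$ be a ranked poset of rank $n$. A saturated chain $C$ which starts at rank $i$ and ends at rank $j$ has {\em center} $\cen C=(i+j)/2$ and {\em offset} $\cen C-n/2$. We call $C$ {\em symmetric}, {\em low}, or {\em high} if its offset is $0$, $-1/2$, or $1/2$, respectively. A partition of $P$ into saturated chains is a {\em chain decomposition}, or {\em CD}. It is {\em symmetric} (an {\em SCD}) if all its chains are symmetric, {\em bottom centered} if they are all symmetric or low, and {\em top centered} if they are all symmetric or high. Such a CD forces the rank sequence to be symmetric, bottom interlacing, or top interlacing, respectively. It also makes $P$ {\em strongly Sperner}, meaning that for every $j$ no union of $j$ antichains is larger than the union of the $j$ largest ranks.

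\begin{conj}[{\cite[Conjecture 1.5]{MSS}}]
\label{centered}
The lattice $L(\al)$ has an SCD if $w(\al)$ is a palindrome, a bottom centered CD if it is a bottom word, and a top centered CD if it is a top word.
\end{conj}

This was established in~\cite{MSS} for $s\le3$, for fences having one long segment and at most five further elements, and for the duals of the $d$-divided posets first treated by Gansner~\cite{Gan}. The proof of Theorem~\ref{inter} in~\cite{OR} compares rank polynomials and does not produce chains. To our knowledge, even the ordinary Sperner property of $L(\al)$ has been open. Our main result is the following.

\begin{thm}
\label{main}
Conjecture~\ref{centered} holds for every composition $\al$. In particular, $L(\al)$ is always strongly Sperner.
\end{thm}

The argument does not use Theorem~\ref{inter}, and so gives a new proof of it. It also identifies the smallest $k$ with $r_k\ne r_{n-k}$, which sharpens a partial symmetry theorem of Elizalde and Sagan~\cite{ES}.

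When $s$ is even, identifying the two ends of $F(\al)$ produces the {\em circular fence} $\Fb(\al)$, whose lattice of ideals we denote by $\Lb(\al)$. Call $\al$ {\em exceptional} if it is $(1,k,1,k)$ or $(k,1,k,1)$ for some $k\ge1$. Kantarc\i\ O\u{g}uz and Ravichandran~\cite{OR} proved that $\Lb(\al)$ is rank symmetric and observed that it is not rank unimodal for exceptional $\al$. They found SCDs for $\al=(a,b)$ and for $\al=(1,a,1,b)$ with $a\ne b$, and suggested that one exists whenever $\al$ is not exceptional. Rank unimodality for all such $\al$ was then proved by Kantarc\i\ O\u{g}uz, \"Ozel, and Ravichandran~\cite{OOR}. We obtain the decompositions themselves.

\begin{thm}
\label{circ}
Let $\al$ have an even number of parts. Then $\Lb(\al)$ has an SCD if and only if $\al$ is not exceptional. In all cases $\Lb(\al)$ is strongly Sperner.
\end{thm}

Our last theorem returns to long segments. Let $\al_t$ be a largest part of $\al$ and let $m=\sum_{i\ne t}\al_i$. By~\cite[Lemma 3.1]{MSS}, if $\al_t>m$ then ranks $m+1$ through $n-m-1$ of $L(\al)$ all have maximum size. The next result shows that a long segment is the only possible cause of a long flat stretch.

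\begin{thm}
\label{strict}
Suppose $s\ge3$ and $1\le k<\min\{m,(n-1)/2\}$. Then
$$
r_{k-1}(\al)<r_k(\al)\qquad\text{and}\qquad r_{n-k}(\al)>r_{n-k+1}(\al).
$$
\end{thm}

The paper is organized as follows. Section~\ref{sas} contains the decomposition on which everything else depends. We use it in Section~\ref{af} to prove Theorem~\ref{main}, and in Section~\ref{cf} to prove Theorem~\ref{circ}. Theorem~\ref{strict} is the subject of Section~\ref{si}. The last section lists some problems which we have not solved.

\section{Straightening a segment}
\label{sas}

The goal of this section is to split $L(w)$ into two pieces, each of which comes from a simpler fence and sits centrally among the ranks of $L(w)$. We need two standard facts. Write $[b]$ for the chain $1<2<\cdots<b$. The first fact is due to de Bruijn, van Ebbenhorst Tengbergen, and Kruyswijk~\cite{BTK}.

\begin{lem}
\label{hooks}
The product $[b]\times[\ell]$ can be partitioned into saturated chains $H_j$, for $1\le j\le\min\{b,\ell\}$, such that the coordinate sum along $H_j$ runs from $j+1$ to $b+\ell+1-j$.
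\end{lem}
\begin{proof}
Let $H_j$ go from $(j,1)$ to $(j,\ell+1-j)$ by increasing the second coordinate, and then to $(b,\ell+1-j)$ by increasing the first. The point $(x,y)$ lies on $H_j$ exactly when $j=\min\{x,\ell+1-y\}$.
\end{proof}

\begin{lem}
\label{sperner}
Suppose a ranked poset is partitioned into chains, not necessarily saturated, whose sets of ranks are totally ordered by inclusion. Then it is strongly Sperner. This applies to any symmetric, bottom centered, or top centered CD.
\end{lem}
\begin{proof}
List the ranks in such an order that the rank set of each chain is an initial part of the list. The first $j$ ranks on the list then contain $\min\{j,\#C\}$ elements of each chain $C$, and no union of $j$ antichains can contain more. The rank sets in a bottom centered CD are among the intervals $[0,n]\supset[0,n-1]\supset[1,n-1]\supset[1,n-2]\supset\cdots$. This includes SCDs, and the top centered case is dual.
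\end{proof}

From now on we identify an ideal with its indicator vector. So, if $w$ has length $n-1$, then $L(w)$ is the set of $v\in\{0,1\}^n$ such that
\begin{equation}
\label{ineq}
v_i\ge v_{i+1}\text{ whenever }w_i=\up,\qquad v_i\le v_{i+1}\text{ whenever }w_i=\dn.
\end{equation}
The order is componentwise and $\rk v=\sum_i v_i$. For a word $w$ of length $n$, define $\Lb(w)\subseteq\{0,1\}^n$ by the same conditions with $v_{n+1}=v_1$, using the same order and the same formula for $\rk v$. Then $\Lb(\al)=\Lb(w(\al))$.

Suppose that $b\ge1$ and
\begin{equation}
\label{www}
w=X\,\up\dn^b\up\,Y,\qquad w'=X\,\up^{b+2}\,Y,\qquad w''=X\,\dn\,Y
\end{equation}
for some possibly empty words $X,Y$, or that the same equations hold with $\up$ and $\dn$ interchanged. We say that $w'$ and $w''$ are obtained by {\em straightening} the displayed run of length $b$. In $F(w')$ the corresponding segment has been turned upside down, so that it merges with the two adjacent segments. In $F(w'')$ its $b+1$ elements have been removed and replaced by a single cover. Figure~\ref{fig} gives an example.

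\begin{lem}
\label{key}
Let $w'$ and $w''$ be obtained from $w$ by straightening a run of length $b$. Then there are order-preserving injections
$$
\phi:L(w')\to L(w)\qquad\text{and}\qquad\psi:[b]\times L(w'')\to L(w)
$$
whose images partition $L(w)$ and which satisfy
$$
\rk\phi(v)=\rk v\qquad\text{and}\qquad\rk\psi(i,v)=i+\rk v.
$$
The same is true with $\Lb$ in place of $L$, provided that $XY$ is nonempty.
\end{lem}
\begin{proof}
First suppose that~\eqref{www} holds as written. The factor $\up\dn^b\up$ constrains $b+3$ consecutive entries of a vector, which we name $y,c_1,\ldots,c_{b+1},z$. In the circular case these occupy distinct positions because $XY$ is nonempty. Call the $c_j$ the {\em inner} entries and all others, including $y$ and $z$, the {\em outer} entries. We use the same names for $w'$, and we identify the entries of a vector for $w''$ with the outer entries. The conditions imposed by $X$ and $Y$ involve only outer entries and are the same for all three words. The remaining conditions are
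$$
\begin{array}{ll}
y\ge c_1\le c_2\le\cdots\le c_{b+1}\ge z&\text{for $w$,}\\
y\ge c_1\ge c_2\ge\cdots\ge c_{b+1}\ge z&\text{for $w'$,}\\
y\le z&\text{for $w''$.}
\end{array}
$$

For both $w$ and $w'$ the inner entries are monotone, and so are determined by their sum $i$. Thus an element of any of the three posets $L(w)$, $L(w')$, and $[b]\times L(w'')$ is specified by an integer $i$ together with the outer entries. In each case the partial order is the componentwise order on these data. Fix outer entries satisfying the conditions from $X$ and $Y$. The permitted values of $i$ are then as follows.
$$
\begin{array}{c|c|c|c}
(y,z)&L(w)&L(w')&[b]\times L(w'')\\ \hline
(0,0)&0,\ldots,b&0&1,\ldots,b\\
(1,1)&1,\ldots,b+1&b+1&1,\ldots,b\\
(1,0)&0,\ldots,b+1&0,\ldots,b+1&\text{none}\\
(0,1)&1,\ldots,b&\text{none}&1,\ldots,b
\end{array}
$$
In every row the set for $L(w)$ is the disjoint union of the other two. So we may take $\phi$ and $\psi$ to be the maps which preserve $i$ and the outer entries. The rank formulas are immediate, and the argument for $\Lb$ is identical.

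To obtain the version with $\up$ and $\dn$ interchanged, complement all vectors and replace $i\in[b]$ by $b+1-i$.
\end{proof}

Taking generating functions gives
\begin{equation}
\label{gf}
r(q;w)=r(q;w')+(q+q^2+\cdots+q^b)\,r(q;w'').
\end{equation}
Local recurrences for rank polynomials, derived from the $2\times2$ rank matrices of~\cite{O}, were already the main tool in the unimodality proof of~\cite{OOR}. What matters for us is that~\eqref{gf} comes from a partition of the lattice, so that it can be used to transport chains.

\begin{cor}
\label{merge}
In the setting of Lemma~\ref{key}, any CDs of $L(w')$ and $L(w'')$ induce a CD of $L(w)$ made up of the following chains.
\begin{enumerate}
\item[(a)] Each chain of $L(w')$ contributes one chain with the same offset and starting rank.
\item[(b)] Each chain $C$ of $L(w'')$ contributes $h=\min\{b,\#C\}$ chains with the same offset as $C$. If $C$ starts at rank $k$, then these start at ranks $k+1,\ldots,k+h$.
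\end{enumerate}
The same is true for $\Lb$ when $w'$ and $w''$ are not constant.
\end{cor}
\begin{proof}
Both $\phi$ and $\psi$ take saturated chains to saturated chains. Applying $\phi$ gives (a). For (b), partition $[b]\times C$ as in Lemma~\ref{hooks} and apply $\psi$. The image of $H_j$ starts at rank $k+j$ and has center $\cen C+(b+1)/2$. Since the rank of $L(w)$ exceeds that of $L(w'')$ by $b+1$, the offset is unchanged.
\end{proof}

To illustrate, take $\al=(2,3,1)$ and write each ideal as the string of its subscripts, with elements named as in Figure~\ref{fig}. Here $L(w')$ is a single chain, while $L(w'')$ has the CD consisting of $\emptyset,7,17,127$ and the singleton $1$. The induced CD of $L(2,3,1)$ is shown below with one chain in each row. The last chain is low and the others are symmetric.
$$
\begin{array}{cccccccc}
\emptyset&1&12&126&1256&12456&123456&1234567\\
&6&67&167&1267&12567&124567\\
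&&56&567&1567&14567\\
&&&456&4567\\
&&16&156&1456
\end{array}
$$

Note that $w''$ is shorter than $w$, while $w'$ has the same length and two fewer runs. So ``induction on $w$'' will always mean induction on the length and, for a fixed length, on the number of runs.

\section{Arbitrary fences}
\label{af}

In this section we prove Theorem~\ref{main}. Straightening an arbitrary run could produce low chains from one piece and high chains from the other, so the run has to be chosen with some care. For palindromes the choice is clear.

\begin{prop}
\label{pal}
If $w$ is a palindrome, then $L(w)$ has an SCD.
\end{prop}
\begin{proof}
Induct on $w$. If $w$ has at most one run, then $L(w)$ is a chain. Otherwise the number of runs is odd and at least three. Interchanging the letters if necessary, we can write $w=X\up\dn^b\up X^r$ where $\dn^b$ is the middle run. Both $w'=X\up^{b+2}X^r$ and $w''=X\dn X^r$ are palindromes, so Corollary~\ref{merge} finishes the proof.
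\end{proof}

For the other words we prove a little more than is needed.

\begin{thm}
\label{bot}
If $w$ is a bottom word of depth $p$, then $L(w)$ has a bottom centered CD in which exactly one low chain starts at rank $p+1$ and none starts at a smaller rank.
\end{thm}
\begin{proof}
Induct on $w$, and write $w=QMQ^r$ as in~\eqref{QMQ}. Since $M$ begins with $\up$ and ends with $\dn$, it has an even number of runs. There are three cases.

First suppose that $M=\up^a\dn^b$ and $p=0$, so that $n=a+b+1$. Here we use the construction of~\cite[Theorem 4.1]{MSS}. The proper ideals of $F(w)$ form a copy of $[a+1]\times[b+1]$, in which the chain $H_j$ of Lemma~\ref{hooks} runs from rank $j-1$ to rank $n-j$. Adding the ideal $F(w)$ to $H_1$ makes it symmetric. The other chains are low and start at ranks $1,\ldots,\min\{a,b\}$, as required.

Next suppose that $M=\up^a\dn^b$ and $p\ge1$. If $Q=X\up$, then $w=X\up^{a+1}\dn^b\up X^r$, and straightening $\dn^b$ gives
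$$
w'=X\up^{a+b+2}X^r\qquad\text{and}\qquad w''=X\up^a\dn X^r.
$$
If $Q=X\dn$, then $w=X\dn\up^a\dn^{b+1}X^r$, and straightening $\up^a$ gives
$$
w'=X\dn^{a+b+2}X^r\qquad\text{and}\qquad w''=X\up\dn^bX^r.
$$
Either way, $w'$ is a palindrome and $w''$ is a bottom word of depth $p-1$. Apply Corollary~\ref{merge} to the CDs supplied by Proposition~\ref{pal} and by induction. The result is bottom centered and all its low chains come from $L(w'')$. By part (b) of the corollary, exactly one of them starts at rank $p+1$ and none starts lower.

Finally, suppose that $M$ has at least four runs. We claim that some run can be straightened so that $w'$ is a bottom word of depth $p$, while $w''$ is either a palindrome or a bottom word of depth at least $p$. This suffices: the induced CD is then bottom centered, the low chains from $L(w')$ have the required starting ranks, and any low chains from $L(w'')$ start at rank $p+2$ or above.

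If $M$ has a factor $\up\dn^b\up$ containing neither the first nor the last letter of $M$, then straightening there produces two bottom words of depth $p$. Such a factor surrounds the fourth run of $M$ if there are at least six runs. One surrounds the second run if the first run has length at least two. So we are left with $M=\up\dn^b\up^c\dn^d$, for which straightening $\dn^b$ gives
$$
w'=Q\,\up^{b+c+1}\dn^d\,Q^r\qquad\text{and}\qquad w''=Q\,\dn\up^{c-1}\dn^d\,Q^r.
$$
The first is a bottom word of depth $p$. The second is a palindrome if $c=1$ or $d=1$. Otherwise it equals $(Q\dn)\,\up^{c-1}\dn^{d-1}\,(Q\dn)^r$, a bottom word of depth $p+1$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{pal} and Theorem~\ref{bot} cover palindromes and bottom words. If $w$ is a top word, then $w^*$ is a bottom word, and by~\eqref{dual} a bottom centered CD of $L(w^*)$ gives a top centered CD of $L(w)$. The strong Sperner property follows from Lemma~\ref{sperner}.
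\end{proof}

Elizalde and Sagan~\cite{ES} showed bijectively that $r_k(\al)=r_{n-k}(\al)$ when $s$ is odd and $k\le\min\{\al_1,\al_s\}$. It is also known that the whole rank sequence is symmetric only for palindromes; see the proof of~\cite[Theorem 3.6]{KMRWY}. For odd $s$, the word $w(\al)$ is a palindrome or has depth at least $\min\{\al_1,\al_s\}$. So the following corollary refines both statements.

\begin{cor}
Let $w$ have length $n-1$ and depth $p$. Then $r_k(w)=r_{n-k}(w)$ for $0\le k\le p$, and
$$
r_{p+1}(w)-r_{n-p-1}(w)=\begin{cases}1&\text{if $w$ is a bottom word,}\\-1&\text{if $w$ is a top word.}\end{cases}
$$
\end{cor}
\begin{proof}
By duality we may assume that $w$ is a bottom word. Let $k\le p+1$, and note that $p+1\le(n-1)/2$. A symmetric chain meets rank $k$ if and only if it meets rank $n-k$. A low chain starting at rank $i$ meets rank $k$ exactly when $i\le k$, and meets rank $n-k$ exactly when $i<k$. So $r_k-r_{n-k}$ counts the low chains starting at rank $k$, and Theorem~\ref{bot} applies.
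\end{proof}

\section{Circular fences}
\label{cf}

We now turn to Theorem~\ref{circ}. Rotating $w$ does not change $\Lb(w)$ up to isomorphism, so in this section words and their runs are read cyclically. A nonconstant word then has an even number of runs. Call such a word {\em exceptional} if its cyclic sequence of run lengths is $(1,k,1,k)$ for some $k\ge1$, and {\em ordinary} otherwise.

Suppose $w$ has at least four runs, three consecutive ones having lengths $a,b,c$, and straighten the middle one. The effect on the run lengths is to replace
$$
a,b,c\quad\text{by}\quad a+b+c\quad\text{in $w'$,}\qquad\text{and by}\quad a-1,1,c-1\quad\text{in $w''$.}
$$
Here an entry equal to zero is deleted and its two neighbors are added together. Our task is to avoid constant and exceptional words.

\begin{lem}
\label{avoid}
An ordinary word with $s\ge4$ runs has a run for which both $w'$ and $w''$ are ordinary.
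\end{lem}
\begin{proof}
Suppose first that $s=4$, with run lengths $(a,b,c,d)$. Since $w$ is ordinary, we can rotate so that either $a\ne c$, or else $a=c\ge2$ and $b=d\ge2$. Straighten the run of length $b$. Then $w'$ has two runs. If one of $a,c$ equals $1$, then the other does not, and $w''$ has two runs as well. Otherwise $w''$ has run lengths $(a-1,1,c-1,d)$, and it is ordinary because $a-1\ne c-1$ or $d\ne1$.

Now let $s\ge6$. If all runs have length $1$, straighten any of them. Then $w'$ and $w''$ both have run lengths of the form $(3,1,\ldots,1)$, with $s-2$ and $s-4\ge2$ entries respectively. So both are ordinary.

In the remaining case the largest run length is at least $2$. Choose consecutive runs of lengths $a,b,c,d$ such that $c$ is largest and, unless all run lengths are equal, $d<c$. Straighten the run of length $b$. The word $w'$ is nonconstant and has a unique longest run, so it is ordinary. If $a\ge2$, then $w''$ has $s\ge6$ runs and is ordinary. If $a=1$, then the lengths are not all equal, so $d<c$. In this situation $w''$ has $s-2$ runs, and it can only be exceptional if $s=6$. Writing the run lengths of $w$ as $(1,b,c,d,e,f)$, those of $w''$ are $(f+1,c-1,d,e)$. If this were exceptional we would have $d=f+1\ge2$, and hence $c-1=e=1$. This contradicts $d<c$.
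\end{proof}

\begin{proof}[Proof of Theorem~\ref{circ}]
We show by induction on $w$ that $\Lb(w)$ has an SCD whenever $w$ is ordinary. If $w=\up^a\dn^b$, then, as noted in~\cite{OR}, the lattice is $[a]\times[b]$ with a new minimum and a new maximum adjoined. Adding these two elements to the chain $H_1$ of Lemma~\ref{hooks} gives an SCD. If $w$ has at least four runs, we use Lemma~\ref{avoid} and Corollary~\ref{merge}. By Lemma~\ref{sperner}, all these lattices are strongly Sperner.

Up to rotation and duality, the exceptional words are $E_k=\up\dn^k\up\dn^k$ for $k\ge1$. Also let $E_0=\up\up$. We claim that $\Lb(E_k)$ can be partitioned into $k+1$ chains with rank sets
$$
[0,2k+2]\supset[1,2k+1]\supset\cdots\supset[k-1,k+3]\supset\{k,k+2\}.
$$
For $k=0$ only the last set is present, and indeed $\Lb(E_0)=\{00,11\}$. For $k\ge1$, straighten one of the two runs $\up$. Up to rotation, $w'=\up\dn^{2k+1}$ and $w''=E_{k-1}$. Now $\Lb(w')$ is a single chain with rank set $[0,2k+2]$, and the map $\psi$ of Lemma~\ref{key} raises the ranks of $\Lb(E_{k-1})$ by one. The claim follows by induction.

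Lemma~\ref{sperner} now shows that $\Lb(E_k)$ is strongly Sperner. But rank $k$ has $k+1$ elements while the middle rank $k+1$ has only $k$, so there is no SCD.
\end{proof}

\section{Strict inequalities}
\label{si}

To prove Theorem~\ref{strict} we return to linear words. Let $\De_k(w)=r_k(w)-r_{k-1}(w)$, where $r_j=0$ for $j<0$. Suppose $w$ has length $N$. In the CD constructed in Section~\ref{af}, a chain which starts at rank at most $i$ ends at rank at least $N-i$. Therefore
\begin{equation}
\label{mono}
r_i(w)\le r_j(w)\qquad\text{whenever $0\le i\le j$ and $i+j\le N$.}
\end{equation}
We first record when strictness passes through a straightening.

\begin{lem}
\label{pass}
Let $w$ have length $k+h+1$ where $2\le k\le h$, and straighten a run of length $b\le h$. Then $\De_k(w)>0$ in each of the following situations:
\begin{enumerate}
\item[(a)] $\De_k(w')>0$,
\item[(b)] $b\ge k$,
\item[(c)] $b<k$ and $\De_{k-b}(w'')>0$,
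\item[(d)] $b=k-1\ge2$ and $w''$ is not constant.
\end{enumerate}
\end{lem}
\begin{proof}
Multiplying~\eqref{gf} by $1-q$ gives
$$
\De_k(w)=\De_k(w')+T,\qquad\text{where}\quad T=r_{k-1}(w'')-r_{k-b-1}(w'').
$$
By~\eqref{mono} we have $\De_k(w')\ge0$. The length of $w''$ is $k+h-b\ge k$. So if $b\ge k$, then $T=r_{k-1}(w'')>0$. If $b<k$, then~\eqref{mono} gives
$$
r_{k-1}(w'')\ge r_{k-b}(w'')\ge r_{k-b-1}(w''),
$$
and so $T\ge\De_{k-b}(w'')\ge0$. This proves (a), (b), and (c).

In (d) we have $T=r_{k-1}(w'')-1$, and $w''$ has length $h+1\ge k+1$. So $r_{k-1}(w'')$ is at least as large as both $r_1(w'')$ and $r_2(w'')$ by~\eqref{mono}. A fence which is not a chain has either at least two minimal elements, or a unique minimal element with two covers. Hence one of these two numbers exceeds $1$, and $T>0$.
\end{proof}

The next lemma supplies the base cases.

\begin{lem}
\label{base}
Let $w$ be a word with $s$ runs.
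\begin{enumerate}
\item[(a)] If $s=2$ and both runs have length at least $k\ge2$, then $\De_k(w)>0$.
\item[(b)] If $s\ge3$, then $\De_1(w)>0$.
\item[(c)] If $w$ has length $h+3$ where $h\ge2$, and no run is longer than $h$, then $\De_2(w)>0$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), if the run lengths are $a$ and $b$, then $L(w)$ is $[a+1]\times[b+1]$ with a new maximum or a new minimum adjoined. Rank $j$ of the product has $j+1$ elements for $0\le j\le k$. So $\De_k(w)=1$ in both cases.

For the other parts, let $\mu=r_1(w)$ be the number of minimal elements of $F(w)$, and let $\epsilon$ be the number of its two ends which are maximal. Each segment has one minimal element, and each minimal element other than an end lies on two segments. So $s=2\mu-2+\epsilon$. If $s\ge3$ this forces $\mu\ge2$, proving (b).

Let $\nu$ be the number of segments which have length at least two or have an end of the fence as their top element. Note that $\nu\ge\epsilon$. The two lowest elements of such a segment form an ideal, as does any pair of minimal elements. Thus
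$$
\De_2(w)\ge\binom{\mu}{2}-\mu+\nu.
$$
The right side is positive if $\nu\ge2$. If $\nu=1$, then at most one run has length greater than $1$. So $h+3\le h+s-1$, which gives $s\ge4$ and $\mu\ge3$. If $\nu=0$, then $s=h+3\ge5$ and $\mu\ge4$. The right side is positive in these cases too, proving (c).
\end{proof}

\begin{prop}
\label{kh}
Suppose $w$ has length $k+h+1$ where $2\le k\le h$, and no run of $w$ is longer than $h$. Then $\De_k(w)>0$.
\end{prop}
\begin{proof}
Induct on $w$, for all $k$ and $h$ at once. Let the run lengths be $\al_1,\ldots,\al_s$, where necessarily $s\ge2$. If $s=2$, then both runs are longer than $k$ and Lemma~\ref{base}(a) applies. If $k=2$, then Lemma~\ref{base}(c) applies. So assume $s\ge3$ and $k\ge3$. By~\eqref{dual} we may also assume $\al_1\ge\al_s$. If $\al_1+\al_2+\al_3\le h$, then we straighten the second run and use induction together with Lemma~\ref{pass}(a). This leaves the case
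\begin{equation}
\label{tail}
\al_4+\cdots+\al_s\le k\le h.
\end{equation}

We claim that some run can be straightened so that either
\begin{enumerate}
\item[(i)] no run of $w''$ is longer than $h-1$, or
\item[(ii)] $w''$ has exactly two runs, neither longer than $h$.
\end{enumerate}
Observe that $\al_i\le h-1$ for all $i\ge4$. When $s\ge5$ this follows from~\eqref{tail}, and when $s=4$ it follows from $2\al_4+2\le k+h+1\le2h+1$. Straightening the second run gives a word $w''$ with run lengths
$$
\al_1-1,\ 1,\ \al_3-1,\ \al_4,\ \ldots,\ \al_s,
$$
where a zero is deleted and, if it has two neighbors, they are added together. So (i) holds unless $s\ge4$, $\al_3=1$, and $\al_4=h-1$. In that event~\eqref{tail} shows that either $s=4$, or $s=5$ and $\al_5=1$. If $s=4$, then $\al_1\ge h-1\ge2$ and $w''$ has run lengths $\al_1-1$ and $h$, so (ii) holds. If $s=5$, then $\al_1+\al_2=k$, and we straighten the fourth run instead. The new $w''$ has run lengths $\al_1$ and $\al_2+1$, so (ii) holds again. This proves the claim.

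Let $b$ be the length of the chosen run, so that $w''$ has length $(k-b)+h$. If $b\ge k$, we are done by Lemma~\ref{pass}(b). If $b=k-1$, then $w''$ has length $h+1$, so it is not constant and Lemma~\ref{pass}(d) applies. Otherwise $2\le k-b\le h-1$. In case (i), the induction hypothesis with parameters $k-b$ and $h-1$ gives $\De_{k-b}(w'')>0$. In case (ii), both runs have length at least $k-b$, and Lemma~\ref{base}(a) gives the same inequality. Now Lemma~\ref{pass}(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
Let $w=w(\al)$ and $h=n-k-2$, so that $w$ has length $k+h+1$. The condition $k<(n-1)/2$ says that $k\le h$, and the condition $k<m$ says that no run is longer than $h$. So $\De_k(w)>0$, by Lemma~\ref{base}(b) if $k=1$ and by Proposition~\ref{kh} otherwise. The same argument applied to $w^*$ gives the second inequality.
\end{proof}

Neither upper bound on $k$ can be relaxed in general. For $\al=(a,1,c)$ with $c\ge a+2$, the lattice is $[a+2]\times[c+2]$ with one element of rank $a+1$ removed. Here $m=a+1<(n-1)/2$ and $r_{m-1}=r_m$. For $\al=(1,1,1,1)$ the rank sequence is $1,3,3,3,2,1$, so there is an equality at $k=(n-1)/2<m$.

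We can now determine the number of largest ranks up to an additive constant.

\begin{cor}
Suppose $s\ge3$, and let $g=\max\{\al_t-m,0\}$. Then the number of ranks of maximum size in $L(\al)$ is at least $g$ and at most $g+4$.
\end{cor}
\begin{proof}
Recall that $n-1=\al_t+m$. The lower bound is the result from~\cite{MSS} quoted before Theorem~\ref{strict}. For the upper bound, let $k$ be the largest integer less than $\min\{m,(n-1)/2\}$. By Theorem~\ref{strict}, every rank of maximum size lies in $[k,n-k]$. The number of integers in this interval is
$$
n-2k+1\le n+3-\min\{2m,n-1\}=g+4.\qedhere
$$
\end{proof}

\section{Three open problems}

We close with some related questions which the arguments above do not answer.

\medskip

{\bf 1. Lexicographic CDs.} The last conjecture in~\cite{MSS} asks for a labeling of $F(\al)$ such that greedily extracting lexicographically least chains gives a CD whose rank intervals are nested. This does not follow from Theorem~\ref{main}. Our recursion may straighten different segments in its two branches, and we do not know whether the choices can be coordinated so as to come from a single labeling.

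\medskip

{\bf 2. Loop fences.} In cluster algebras from surfaces, fences and circular fences correspond to plain arcs and closed curves. Notched arcs give loop fences, whose lattices were shown to be rank unimodal by Kang, Lee, and Lim~\cite{KLL}. The proof of Lemma~\ref{key} is local, so it applies to segments away from the loops. Are these lattices strongly Sperner?

\medskip

{\bf 3. Bounded $P$-partitions.} Replacing $\{0,1\}$ by $\{0,1,\ldots,d\}$ in~\eqref{ineq} gives the lattice of ideals of $F(w)\times[d]$. Its rank polynomial occurs in the theory of higher $q$-continued fractions, where unimodality is an open question; see~\cite{KL}. Lemma~\ref{key} does not carry over directly, because the inner entries are no longer determined by their sum. Is there a decomposition which can take its place?

\end{document}
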